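# Regularization of singular Nakano semipositive metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakano semipositivity of a singular Hermitian metric on a vector bundle has been defined in two ways: by optimal $L^2$-estimates and by approximation. We prove that the $L^2$-estimates are equivalent, on any complex manifold, to approximability by metrics that are smooth outside analytic sets. Consequently the $L^2$ notion is local and is preserved by tensor products and pull-backs. We also show that increasing approximation by everywhere smooth metrics can fail, even locally.

## 1. The problem and the results

The curvature of a singular metric need not have measure coefficients [R], so Nakano positivity has to be defined indirectly. De Cataldo [dC], Lempert [Le], Guan–Mi–Yuan [GMY] and Inayama–Matsumura [IM] use approximating sequences. Inayama [I1], following Deng–Ning–Wang–Zhou [DNWZ1], uses Hörmander's estimate. How the two approaches are related is Problem (1) of [IM].

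The best previous results are as follows.

* Approximability implies the $L^2$-estimates [I1], [LXYZ], [IM, Theorem 1.2].
* Convolution regularizes Griffiths semipositive, Nakano seminegative and dual Nakano semipositive metrics; see [R], [DNWZ2], [LZ]. It fails for Nakano semipositive metrics, where the curvatures of the convolutions can be unbounded below [Ho].
* Several consequences of the $L^2$ notion have therefore been proved without approximation. They include extension, strong openness and restriction to generic submanifolds [LXYZ], vanishing theorems [I1], [W], and density theorems [XY]. The local and global versions of the notion are kept distinct in [LXYZ], [IM] and [IMW].

To my knowledge, no general regularization theorem for the $L^2$ notion was known in rank and dimension at least two.

### Definitions

Let $E$ be a holomorphic vector bundle of rank $r$ on a Hermitian manifold $(X,\omega)$ of dimension $n$. Let $\theta$ be a continuous real $(1,1)$-form, and write $dd^c=i\partial\bar\partial$. For a smooth metric $H$, the notation $\Theta_H\ge\theta$ means $\Theta_H\geq\theta\otimes H$ in the sense of Nakano.

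A singular metric $h$, with $0<\det h<\infty$ almost everywhere, is *Griffiths semipositive* if $\log|\xi|^2_{h^*}$ is plurisubharmonic (psh) for every local holomorphic section $\xi$ of $E^*$. In a holomorphic frame, $h^{-1}$ is then locally bounded and $-\log\det h$ is psh [R].

As in [I1] and [LXYZ], Griffiths positivity is a **standing assumption**: $he^q$ is Griffiths semipositive whenever $q$ is a local smooth function with $dd^cq\le\theta$.

Call a Griffiths semipositive metric on a trivializing chart *$L^2$-semipositive* if it has the following property. Let $\Omega$ be a relatively compact ball, $\varphi$ a smooth strictly psh function near $\overline\Omega$, and $f$ a smooth $\bar\partial$-closed $E$-valued $(0,1)$-form on $\Omega$. Then $\bar\partial u=f$ has a solution with
$$\int_\Omega|u|_h^2e^{-\varphi}\le\int_\Omega|f|^2_{dd^c\varphi,h}\,e^{-\varphi},$$
whenever the right side is finite.

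We consider three conditions.

**(L) Local estimates.** For every $\kappa>0$, each point has a trivializing chart and a smooth function $q$ on it such that $dd^cq\ge\theta-\kappa\omega$ and $he^q$ is $L^2$-semipositive.

**(R) Regularization.** For every open $X'\Subset X$ there are a quasi-psh function $\psi\le-1$ near $\overline{X'}$, a smooth metric $h_0$, a constant $C$, numbers $\varepsilon_s\downarrow0$, analytic subsets $\Sigma_s\subset\{\psi=-\infty\}$ of $X'$, and smooth metrics $h_s$ on $X'\setminus\Sigma_s$, such that
$$h_0\le h_s\le e^{-\varepsilon_s\psi}h,\qquad \Theta_{h_s}\ge\theta-\min(C,\varepsilon_s|\psi|)\,\omega,$$
and $h_s\to h$ at every point where $\psi>-\infty$.

**(G) Global estimates.** Let $Y\subset X$ be any weakly pseudoconvex open set with a Kähler form, and let $\varphi\in C^\infty(Y)$ satisfy $\theta+dd^c\varphi>0$. Put $B=[\theta+dd^c\varphi,\Lambda]$. For each $\bar\partial$-closed $E$-valued $(n,m)$-form $v$ with $m\ge1$, the equation $\bar\partial u=v$ has a solution with
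$$\int_Y|u|_h^2e^{-\varphi}\le\int_Y\langle B^{-1}v,v\rangle_h\,e^{-\varphi},$$
whenever the right side is finite.

The local and global $L^2$ definitions in [I1], [LXYZ], [IM] and [IMW] all lie between (G) and (L).

### Results

**Theorem A.** *Conditions (L), (R) and (G) are equivalent. In (R) one can take $\psi=\log(\det h_0/\det h)$. The following refinements hold and can be combined.*

1. *If $X$ has a smooth strictly psh function, one can arrange $\Theta_{h_s}\ge\theta$.*
2. *If $\det h$ has zero Lelong numbers, one can arrange $\Sigma_s=\varnothing$ and $\Theta_{h_s}\ge\theta-\varepsilon_s\omega$.*
3. *If $\det h$ is locally bounded, one can also arrange that $h_s$ increases to $h$.*

This is a higher-rank counterpart of Demailly's regularization theorems [D1], [D2].

**Corollary B.** *Suppose that $h$ satisfies (L) for $\theta$.*

1. *If $(E',h')$ satisfies (L) for $\theta'$, then $h\otimes h'$ satisfies (G) for $\theta+\theta'$.*
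2. *If $f:Z\to X$ is a holomorphic map of manifolds and $f^*\det h\not\equiv\infty$ on each component, then $f^*h$ satisfies (G) for $f^*\theta$.*
3. *If $X$ is weakly pseudoconvex Kähler and $\theta>0$, then $H^m(X,K_X\otimes\mathcal E(h))=0$ for $m\ge1$. Here $\mathcal E(h)$ is the sheaf of locally square integrable holomorphic sections.*

**Theorem C.** *On $\mathbb C^4$ with coordinates $(w_1,w_2,a,z)$, let*
$$h=(MM^*)^{-1},\qquad M=\begin{pmatrix}a&0&w_1\\0&a&w_2\\0&0&z\end{pmatrix}.$$
*Then $h$ is $L^2$-semipositive. On no neighbourhood of $0$ is it the almost everywhere limit of an increasing sequence of $C^2$ metrics whose Nakano curvatures are uniformly bounded below.*

Thus the notions of [Le] and [GMY] are strictly stronger than the $L^2$ notion.

One variant is not decided here. The definition in [IM] allows analytic exceptional sets but also requires monotonicity. It implies (R) by [IM, Theorem 1.2] and Theorem A, but I obtain monotonicity only in case 3.

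### Method

We start from the idea of Inayama's paper [I2]: the Demailly–Skoda twist by a determinant [DS] repairs Nakano positivity, and it is harmless wherever that determinant is under control.

A full twist by $\det h$ would destroy the approximation. We instead apply the twist to the *error* created by averaging $h$. This error is a second fundamental form. Its trace is controlled by a product of determinants that almost cancel, so only a small power of $\det h$ remains. The same device then glues the local approximations.

## 2. The trace inequality

For a smooth metric $H$ and a tensor $s=\sum\partial_j\otimes s_j$, the Nakano form is
$$\Theta_H(s)=-\sum s_k^*H_{j\bar k}s_j+\Big|\sum H^{-1}H_js_j\Big|_H^2.\tag{1}$$
Its trace over the bundle is $-dd^c\log\det H$. We identify real $(1,1)$-forms with Hermitian forms on tangent vectors.

We use the following elementary form of the Demailly–Skoda principle.

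**Lemma 1.** *Let $\beta(v)$ be a linear map from $(\mathbb C^r,H)$ to a Hilbert space, depending linearly on $v$. Let $\gamma(v)$ be its squared Hilbert–Schmidt norm. Then $\|\sum\beta(\partial_j)s_j\|^2\le r\,(\gamma\otimes H)(s)$.*

*Proof.* Write $s=\sum v_a\otimes e_a$ with $(e_a)$ orthonormal. Then $\|\sum_a\beta(v_a)e_a\|^2\le r\sum_a\gamma(v_a)$. ∎

## 3. The local construction

Let $B_R\subset\mathbb C^n$ be the ball of radius $R$ about $0$. In this section $h$ is $L^2$-semipositive near $\overline B_3$, and $g=h^{-1}\le I$. Constants depend only on $n$ and $r$ unless stated otherwise.

Fix a small $\delta>0$ and put $\eta=\sqrt\delta$. We write $k\approx k'$ if $e^{-C\eta}k'\le k\le e^{C\eta}k'$.

Let $\rho(x)=e^{-\chi(|x|^2)}$, where $\chi(s)=(1-s)^{-1}+\mathrm{const}$ for $s<1$ and $\chi=\infty$ otherwise. Choose the constant so that $\int\rho=1$. For $p=(z,\tau)\in\mathbb C^n\times\mathbb C^*$ and $t=\log|\tau|$, put
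$$h_p(x)=h(z+\tau x),\qquad g_p(x)=g(z+\tau x),\qquad G(p)=G(z,t)=\int g_p\,\rho .$$

Let $|z|<2$ and $t\le0$. By the mean value inequality, $G$ increases with $t$, and
$$g(z)\le G(p)\le I,\qquad g_p(x)\le C\,G(p)\quad(|x|\le\tfrac12).\tag{2}$$
As a metric on the dual bundle, $G$ is an average of Griffiths seminegative metrics. Hence $\log\det G$ is psh in $p$, and so convex in $t$. Define
$$\sigma(p)=\frac{\log\det G(p)}{t}\ge0,\qquad P=\{p:\ |z|<2,\ t<-1/\delta,\ \sigma(p)<\delta\}.$$

**Lemma 2.** *Let $p\in P$, and make a constant change of frame so that $G(p)=I$. Then*
$$g_p\le e^\eta I\ \text{ on }B_3,\qquad\int_{B_3}\|h_p-I\|^2\le C\eta^2.\tag{3}$$

*Proof.* Put $L=1/\delta$. In the original frame $\log\det G(z,0)\le0$. By convexity, $\log\det G$ therefore increases by at most $\delta\log L$ between $t$ and $t+\log L$. Since $G$ is increasing, $G(z,t+\log L)\le L^\delta I$ in the new frame.

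The matrix $G(z,t+\log L)$ is an average of the means of $g_p$ over the balls $B_{LR}$, $0<R<1$. The averaging measure is fixed, and $1/R$ is integrable for it. For $|x|\le9$, the mean over $B_{LR}$ is at least $(1-9/(LR))_+^{2n}g_p(x)$. Hence
$$g_p\le(1-C/L)^{-1}L^\delta I\le e^\eta I\quad\text{on }B_9.$$

Since $G(p)=I$, some $x_0\in B_1$ has $\operatorname{tr}g_p(x_0)\ge r$. The psh function $\phi=\log\det g_p-r\eta$ is thus nonpositive on $B_9$, and $\phi(x_0)\ge-C_1\eta$.

Nonpositive psh functions on a ball with value at least $-1/2$ at the centre have uniformly bounded $\int e^{-(\cdot)}$ on the ball of half the radius [Hö, Theorem 4.4.5]. Apply this on $B(x_0,8)$. With $V=-\phi/(2C_1\eta)$ we obtain $\int_{B_3}e^V\le C$.

The eigenvalues of $h_p$ lie in $[e^{-\eta},e^{-\phi}]$. Therefore $\|h_p-I\|\le\eta+e^{2C_1\eta V}-1\le C\eta e^{V/2}$, which gives (3). ∎

**Proposition 3.** *There is a smooth Nakano semipositive metric $\widetilde H$ on $P\times\mathbb C^r\to P$, depending only on $(z,t)$, such that*
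$$\widetilde H\approx G^{-1}(\det G)^{-c\eta},\qquad c=c(n,r)>0.$$

*Proof.* Let $P'$ be the union of the balls of radius $|\tau|/10$ about the points of $P$. Each $p\in P'$ has a constant frame, called *normalized*, in which (3) holds on $B_2$. Thus
$$H(p)=\int h_p\,\rho$$
is a smooth metric on $P'$, and $H\approx G^{-1}$ on $P$. We correct $H$ by a scalar weight.

**Step 1. The error is a second fundamental form.**

For large integers $\nu$, choose smooth convex functions $\chi_\nu\le\chi$ on $[0,\infty)$ such that
$$\chi_\nu=\chi\ \text{ on }[0,1-1/\nu],\qquad 0<\chi'_\nu\le C\nu^3,\qquad \chi''_\nu\le C\nu^3 .$$
They are obtained by cutting off $\chi''$ between $1-1/\nu$ and $1-1/(2\nu)$.

Fix $p_0=(z_0,\tau_0)\in P'$ and put $\Omega=B(z_0,\frac32|\tau_0|)$. We work with $p$ near $p_0$, so that $B(z,|\tau|)\Subset\Omega\Subset B(z,2|\tau|)$. The weight
$$\varphi(p,y)=\chi_\nu(|y-z|^2/|\tau|^2)+n\log|\tau|^2$$
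is psh in $(p,y)$ and strictly psh in $y$.

Let $\mathcal H$ be the space of holomorphic sections in $L^2(\Omega,h)$. It carries the smooth family of equivalent Hilbert norms $\|F\|_p^2=\int_\Omega|F|_h^2e^{-\varphi(p,\cdot)}$. It contains the constant sections, on which these norms induce a metric $H^\nu\ge H$. Let $\Pi$ and $\Pi_0$ be the orthogonal projections from $L^2$ onto $\mathcal H$ and onto the constants.

With subscripts on $\varphi$ denoting derivatives in $p$, define for $F_j\in\mathcal H$
$$R\Big(\sum\partial_j\otimes F_j\Big)=\int_\Omega\sum\varphi_{j\bar k}\,h(F_j,F_k)e^{-\varphi}-\Big\|(1-\Pi)\sum\varphi_jF_j\Big\|^2 .$$

Following Berndtsson [B], we claim that $R\ge0$. The section $(1-\Pi)\sum\varphi_jF_j$ is the minimal solution of $\bar\partial u=\sum F_j\,\bar\partial_y\varphi_j$. Apply $L^2$-semipositivity to it. This bounds $R$ below by the integral of the Schur complement of the Hessian of $\varphi$, tensored with $h$, which is semipositive.

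Write $R_v(F)=R(v\otimes F)$. Then
$$0\le R_v(F)\le C(p_0)\,\nu^3|v|^2\|F\|^2.\tag{4}$$

Differentiating under the integral sign in (1) gives
$$\Theta_{H^\nu}(s)=R(s)-\Big\|(\Pi-\Pi_0)\sum\varphi_js_j\Big\|^2 .$$
Apply Lemma 1 to $\beta(v)e=(\Pi-\Pi_0)(\varphi_ve)$, and compute $\gamma$ by taking the trace of the last identity. For an $H^\nu$-orthonormal basis $(e_a)$ we get
$$\Theta_{H^\nu}\ge-r\gamma,\qquad\gamma(v)=dd^c\log\det H^\nu(v)+\sum_aR_v(e_a).\tag{5}$$

**Step 2. Bergman kernels.**

For $F\in\mathcal H$, write $F_p(x)=F(z+\tau x)$. For $|x|<1$, let $K_x:\mathbb C^r\to\mathcal H$ be the adjoint of $F\mapsto F_p(x)$. Put
$$b^\nu(p,x)=K_x^*K_x,\qquad T_x=dd^c_p\log\det b^\nu(p,x).$$
These are smooth in $p$. We claim that for any orthonormal basis $F_1,\dots,F_r$ of the image of $K_x$,
$$\sum_aR_v(F_a)\le T_x(v).\tag{6}$$

Along the line $p+\zeta v$, consider the sections $F_a+\zeta\,\Pi(\varphi_vF_a)$. Their Gram matrix $\Gamma$ satisfies, at $\zeta=0$,
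$$\Gamma=I,\qquad\partial_\zeta\Gamma=0,\qquad\partial_\zeta\partial_{\bar\zeta}\Gamma_{aa}=-R_v(F_a).$$
Let $J(\zeta)$ be the holomorphic matrix of their values at the moving point $z+\tau x$. The extremal property of the Bergman kernel gives $\det b^\nu\ge|\det J|^2/\det\Gamma$, with equality at $\zeta=0$. Comparing the Laplacians of the logarithms at $0$ proves (6).

In a normalized frame we also have
$$(H^\nu)^{-1}\le b^\nu(p,x)\le C\rho(x)^{-3/2}I,\qquad b^\nu(p,0)\le e^\eta I.\tag{7}$$
The lower bound comes from constant sections. The upper bounds follow from $\int|F_p|^2\rho\le e^\eta\|F\|^2$ and the mean value inequality. For general $x$, use the ball about $x$ of radius $(1-|x|)^2/4$, on which $\rho$ is comparable to $\rho(x)$.

**Step 3. Constant sections are almost Bergman kernels.**

Work in a normalized frame. Put $B^\nu=\{|x|^2\le1-1/\nu\}$ and $c_\nu=\int_{B^\nu}\rho\le1$. Every constant section $e$ can be written as
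$$e=c_\nu K_0e+\int_{B^\nu}K_x\big((h_p(x)-I)e\big)\rho(x)\,dx+e',\qquad\|e'\|^2\le Ce^{-\nu}|e|^2.\tag{8}$$
To see this, pair with $F\in\mathcal H$ and use $\int_{B^\nu}F_p\,\rho=c_\nu F_p(0)$. The term $e'$ is the projection to $\mathcal H$ of the part of $e$ supported outside $z+\tau B^\nu$.

Let $\mu$ be the probability measure proportional to $\rho^{1/2}dx$. We evaluate the seminorm $(\sum_aR_v(\cdot))^{1/2}$ on the three terms of (8), with $e=e_a$.

* The map $K_0:(\mathbb C^r,H^\nu)\to\mathcal H$ has norm at most $e^\eta$. By (6), the first term contributes at most $e^\eta T_0(v)^{1/2}$.
* By (6), (7), Cauchy–Schwarz and (3), the second contributes at most
$$C\int T_x(v)^{1/2}\|h_p-I\|\,\rho^{1/4}dx\le C\eta\Big(\int T_x(v)\,d\mu\Big)^{1/2}.$$
* By (4), the third contributes $o(1)|v|$ as $\nu\to\infty$, uniformly near $p_0$.

Add these and square, using $(x+y)^2\le(1+\eta)x^2+(1+\eta^{-1})y^2$. For a constant $A=A(n,r)$ we obtain
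$$\sum_aR_v(e_a)\le(1+A\eta)T_0(v)+A\eta\int T_x(v)\,d\mu+o(1)|v|^2 .$$
By (5), $\Theta_{H^\nu}\ge-dd^cw^\nu-o(1)\,dd^c|p|^2$, where
$$w^\nu=r\Big[\log\det H^\nu+(1+A\eta)\log\det b^\nu(p,0)+A\eta\int\log\det b^\nu(p,x)\,d\mu\Big].$$

Now let $\nu\to\infty$. We have $H^\nu\to H$ in $C^2$ near $p_0$. We also have $b^\nu\to b$ pointwise, where
$$\xi^*b(p,x)\xi=\sup_{F\text{ polynomial}}\frac{|\xi^*F(x)|^2}{\int|F|^2_{h_p}\rho}.$$
Indeed, $b^\nu\le b$ because $\chi_\nu\le\chi$ and each $F_p$ is a uniform limit of polynomials on $\overline B_1$. Testing on polynomials gives the opposite inequality in the limit.

By (7) and dominated convergence, $w^\nu$ converges pointwise and locally boundedly to a function $w$. This function does not depend on $p_0$, and it is invariant under rotation of $\tau$. We have shown that
$$\Theta_H+dd^cw\otimes H\ge0\quad\text{on }P'\text{, in the sense of distributions.}\tag{9}$$

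The product $\det H\cdot\det b$ is independent of the frame. By (3) and (7), its logarithm is $O(\eta)$ at $x=0$ and has $\mu$-integral $O(1)$. So the determinants almost cancel:
$$w=-2rA\eta\log\det H+O(\eta).\tag{10}$$

**Step 4. Smoothing the weight.**

For $a$ in the unit ball of $\mathbb C^{n+1}$, put $\Phi_a(p)=p+\tau^5a$. On $P$, let $\widetilde w$ be the average of $w\circ\Phi_a$ against a smooth radial probability density with compact support in that ball. Then $\widetilde w$ is smooth, is invariant under rotation of $\tau$, and satisfies (10).

Near a point of $P$, use a normalized frame and let $N$ be the matrix of $\Theta_H$ in the orthonormal frame $H^{-1/2}$. Then (9) reads $N+dd^cw\otimes I\ge0$.

Differentiating the kernel $\rho$ gives $\|N\|\le C|\tau|^{-2}$ and $\|\nabla N\|\le C|\tau|^{-3}$. The map $\Phi_a$ is holomorphic, moves points by at most $|\tau|^5$, and has differential $I+O(|\tau|^4)$. Hence $\Phi_a^*N=N+O(|\tau|^2)$.

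Pulling back and averaging gives $\Theta_H\ge-dd^c\widetilde w-\eta\,dd^c|p|^2$. Thus $\widetilde H=He^{-\widetilde w-\eta|p|^2}$ has the required properties, with $c=2rA$. ∎

## 4. Gluing

Fix $X'\Subset X$, a smooth metric $h_0$, and a constant $C_1$. Fix also finitely many open sets $U_\alpha$ and functions $0\le\zeta_\alpha\in C_c^\infty(U_\alpha)$ such that the squares $a_\alpha=\zeta_\alpha^2$ sum to $1$ on $X'$. Constants in this section depend only on these data and on $\omega$.

**Lemma 4.** *Let $Y\subset X'$ be open, and let $\theta'$ be a real $(1,1)$-form on $Y$, not necessarily continuous, with $|\theta'|\le C_1$. Let $k_\alpha$ be smooth metrics on $Y\cap U_\alpha$ with $\Theta_{k_\alpha}\ge\theta'$ and $k_\alpha\le e^\eta k_\beta$ on overlaps. Put $k=\sum a_\alpha k_\alpha$. If $\eta$ is small, there is a smooth metric $k'$ on $Y$ with*
$$\Theta_{k'}\ge\theta'-C\sqrt\eta\,\omega,\qquad k'\approx k\,(\det k/\det h_0)^{C'\sqrt\eta}.$$

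*Proof.* At a given point, choose a holomorphic frame with $k=I$ and $dk=0$. Then $k_\alpha=I+O(\eta)$. Put $A_\alpha=k_\alpha^{-1}\partial k_\alpha$, and define the semipositive forms
$$Q(v)=\sum a_\alpha\|A_\alpha(v)\|^2_{HS},\qquad T=\sum a_\alpha(\operatorname{tr}\Theta_{k_\alpha}-r\theta').$$

Expand (1), using $\sum a_\alpha=1$ and $|\partial a_\alpha|\le C\zeta_\alpha$. With $y_\alpha=\sum_jA_\alpha(\partial_j)s_j$, we get
$$\Theta_k(s)=\sum a_\alpha\big(\Theta_{k_\alpha}(s)-|y_\alpha|^2_{k_\alpha}\big)+O\Big(\sum\zeta_\alpha|y_\alpha||s|+\eta|s|^2\Big).$$
We draw two conclusions. The first uses Lemma 1 and $2xy\le\eta^{-1/2}x^2+\eta^{1/2}y^2$, and the second follows by taking traces:
$$\Theta_k\ge\theta'-C_2\eta^{-1/2}Q-C\sqrt\eta\,\omega,\qquad T\le2\operatorname{tr}\Theta_k+C(Q+\omega).\tag{11}$$

To absorb $Q$ we use Donaldson's distance [Do]. Put $f=k_\alpha^{-1}k_\beta$ and $D_{\alpha\beta}=\operatorname{tr}(f+f^{-1})-2r$. Then $0\le D_{\alpha\beta}\le C\eta^2$. Differentiation in a direction $v$ gives
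$$\partial D_{\alpha\beta}=\operatorname{tr}\big((A_\beta-A_\alpha)(f-f^{-1})\big),$$
$$dd^cD_{\alpha\beta}\ge\|A_\beta-A_\alpha\|^2_{HS}-\operatorname{tr}\big((\Theta_{k_\beta}-\Theta_{k_\alpha})(f-f^{-1})\big).$$
Here the curvatures in the direction $v$ are regarded as endomorphisms.

We have $f-f^{-1}=O(\eta)$. Also $\Theta_{k_\alpha}-\theta'I$ is semipositive, so its norm is controlled by its trace. For $W=\sum a_\alpha a_\beta D_{\alpha\beta}$, it follows that
$$dd^cW\ge\tfrac12\sum a_\alpha a_\beta\|A_\alpha-A_\beta\|^2_{HS}-C\eta T-C\eta^2\omega .$$
The cross terms have been absorbed using $|\partial(a_\alpha a_\beta)|\le C\zeta_\alpha\zeta_\beta$.

The first term on the right equals $Q-\|\sum a_\alpha A_\alpha\|_{HS}^2$. Since $dk=0$, we have $\sum a_\alpha k_\alpha A_\alpha=O(\eta)$, and hence $\|\sum a_\alpha A_\alpha\|_{HS}^2\le C\eta^2(Q+\omega)$.

Now use the second inequality in (11), together with $\operatorname{tr}\Theta_k=-dd^c\log(\det k/\det h_0)+O(\omega)$. For a suitable constant $C_3$, the function $W'=W-C_3\eta\log(\det k/\det h_0)$ satisfies
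$$dd^cW'\ge\tfrac12Q-C\eta\,\omega .$$
By the first inequality in (11), the metric $k'=k\exp(-2C_2\eta^{-1/2}W')$ has the required properties. ∎

## 5. Proof that (L) implies (R)

Fix $X'\Subset X''\Subset X$. Choose a smooth metric $h_0$ with $4h_0\le h$ on $X''$. Then $\psi=\log(\det h_0/\det h)$ is quasi-psh, and $\psi\le-1$ on $X''$. All charts and balls below are taken inside $X''$.

Let $\Sigma$ be the set where the Lelong number of $\psi$ is at least $\delta/4$. It is analytic by Siu's theorem. We first choose the scale of averaging, using Kiselman's Legendre transform [K].

**Lemma 5.** *There are a constant $C_0$, independent of $\delta\in(0,1)$, and a smooth function $u$ on $X'\setminus\Sigma$ such that*
$$\psi-C_0\le u\le0,\qquad dd^cu\ge-C_0\omega,\qquad\sup_{B_\omega(x,e^t)}\psi\ge u(x)+\frac{\delta t}4-C_0\quad(t<0).$$

*Proof.* Cover $\overline{X'}$ by the unit balls of finitely many charts containing $\overline B_3$. In each chart choose a psh function $\psi_i=\psi+C|z|^2$. For $|z|<2$, put
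$$\Psi_i(z,t)=\sup_{B(z,e^t)}\psi_i,\qquad u_i(z)=\inf_{t<0}\big(\Psi_i(z,t)-\delta t/4\big).$$
By Kiselman's minimum principle $u_i$ is psh, and clearly $\psi_i\le u_i\le C$.

The function $\Psi_i$ is continuous and is convex in $t$. Its slope at $t=-\infty$ is the Lelong number. Near a point outside $\Sigma$, the infimum can therefore be taken over a fixed compact interval, so $u_i$ is continuous there.

Coordinate changes are uniformly bi-Lipschitz on the overlaps, so $|u_i-u_j|\le C$ independently of $\delta$. Choose smooth functions $m_i\le0$ equal to $0$ on $B_1$ and to $-C-1$ near $\partial B_2$. Then $\max_i(u_i+m_i)$ is continuous on $X'\setminus\Sigma$, and its $dd^c$ has a lower bound independent of $\delta$.

Richberg's theorem (see [D2]) smooths this function while changing it by at most $1$ and losing at most $\omega$. Subtracting a constant gives $u$. ∎

Fix a small $\kappa>0$. By (L), we can cover $\overline{X'}$ by finitely many coordinate balls $U_\alpha=B_2$ such that $he^{q_\alpha}$ satisfies the hypotheses of Section 3 and $dd^cq_\alpha\ge\theta-\kappa\omega$. Denote the resulting objects by $G_\alpha,\sigma_\alpha,P_\alpha,\widetilde H_\alpha$.

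From now on $C$ may depend on $\kappa$ but not on $\delta$, and $\delta$ is small in terms of $\kappa$. The constant $C_0$ depends on neither.

**Step 1. The scale.** Put
$$\lambda=4u/\delta-\delta^{-2}.$$
For $t\in[\frac32\lambda(z),\frac12\lambda(z)]$, inequality (2) and Lemma 5 give
$$\log\det G_\alpha(z,t)\ge u+\delta t/4-C\ge3\delta t/4-C>\delta t .$$
Hence $(z,t)\in P_\alpha$ throughout this interval. Since $\log\det G_\alpha\ge\psi-C$, the number $\sigma=\sigma_\alpha(z,\lambda(z))$ satisfies
$$\sigma/\delta\le\min(1,C\delta|\psi|).\tag{12}$$

For a constant vector $\xi\ne0$, the function $f(t)=\log\xi^*\widetilde H_\alpha(z,t)^{-1}\xi$ is convex, because $\widetilde H_\alpha$ is Griffiths semipositive. Proposition 3 and the monotonicity of $G_\alpha$ give
$$f(\lambda)-f(\tfrac32\lambda)\ge-C\eta,\qquad f(\tfrac12\lambda)-f(\lambda)\le2\sigma|\lambda|+C\eta.$$
Thus $-\delta^2\le f'(\lambda)\le4\sigma+\delta^2$. Equivalently, $S=-\partial_t\widetilde H_\alpha$ satisfies, at $t=\lambda$,
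$$-\delta^2\widetilde H_\alpha\le S\le(4\sigma+\delta^2)\widetilde H_\alpha.\tag{13}$$

**Step 2. The local metrics.** On $(X'\cap U_\alpha)\setminus\Sigma$, define
$$k_\alpha(z)=\widetilde H_\alpha(z,\lambda(z))\,e^{-q_\alpha-4\delta u}.$$

At a given point, write the second-order Taylor polynomial of $\lambda$ as $\operatorname{Re}\ell$ plus a Hermitian form, with $\ell$ holomorphic. By (1), the Nakano form of $\widetilde H_\alpha(z,\lambda(z))$ at that point is a sum of two terms. One is the pull-back of $\Theta_{\widetilde H_\alpha}\ge0$ under $z\mapsto(z,e^{\ell(z)})$. The other is $dd^c\lambda\otimes S$.

Since $dd^cu+C_0\omega\ge0$, inequality (13) gives
$$dd^c\lambda\otimes S\ge-\Big[4\delta(dd^cu+C_0\omega)+\frac{4C_0}\delta(4\sigma+\delta^2)\omega\Big]\otimes\widetilde H_\alpha .$$
The factor $e^{-4\delta u}$ cancels the term in $dd^cu$. By (12),
$$\Theta_{k_\alpha}\ge\theta':=\theta-\big(\kappa+8C_0\delta+16C_0\min(1,C\delta|\psi|)\big)\omega.\tag{14}$$

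**Step 3. The local metrics are close to each other.** Fix $z$ in an overlap and put $\epsilon=e^{\lambda(z)}$. Let $m_\alpha(y)$ be the metric on $E_y$ whose matrix in the frame $\alpha$ is $G_\alpha(z,\lambda(z))^{-1}e^{-q_\alpha(y)}$.

The two coordinate balls of radius $\epsilon$ about $z$ have an intersection of volume at least $\epsilon^{2n}/C$. By Lemma 2 and Chebyshev's inequality, this intersection contains a point $y$ with $m_\alpha(y)\approx h(y)\approx m_\beta(y)$.

Between $y$ and $z$, the transition matrix and the functions $q_\alpha,q_\beta$ change by $O(\epsilon)$. Moreover $\epsilon^\delta I\le G_\alpha,G_\beta\le I$. The comparison therefore changes by a factor $1+O(\epsilon^{1-\delta})$, and so $m_\alpha(z)\approx m_\beta(z)$.

In particular $|\log\det G_\alpha-\log\det G_\beta|\le C$. Proposition 3 now gives $k_\alpha\approx k_\beta$.

**Step 4. Conclusion.** Apply Lemma 4 on $X'\setminus\Sigma$, with $C\eta$ in place of $\eta$. We use (2), (14), and the bounds $-C|\psi|\le\log\det G_\alpha\le0$ and $-C|\psi|\le u\le0$. For small $\delta$, we obtain a smooth metric $k'$ with
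$$\Theta_{k'}\ge\theta-\big(2\kappa+16C_0\min(1,\kappa|\psi|)\big)\omega,$$
$$e^{-\kappa}\,G_\alpha(z,\lambda(z))^{-1}e^{-q_\alpha}\le k'\le e^{-\kappa\psi}h.\tag{15}$$

The matrix $G_\alpha(z,\lambda(z))e^{q_\alpha(z)}$ is an average of $h(y)^{-1}e^{q_\alpha(z)-q_\alpha(y)}$ over $|y-z|\le e^{-1/\delta^2}$. Take $\delta$ so small that, on these balls, $q_\alpha$ varies by at most $\kappa$, and the identifications of nearby fibres given by the frame $\alpha$ differ by at most $\kappa$ from those of a fixed finite atlas.

Then (15) gives $k'\ge2h_0$. Upper semicontinuity of $h^*$ gives $\limsup_{\kappa\to0}(k')^*\le h^*$. Together with the upper bound in (15), this shows that $k'\to h$ wherever $\psi>-\infty$. Letting $\kappa$ run through a sequence decreasing to $0$ proves (R).

**The refinements.**

1. Let $\varrho$ be smooth and strictly psh, with $\varrho\le0$ on $X''$. Adding a fixed multiple of $\varrho$ to $u$ makes $dd^cu\ge0$. The terms containing $C_0$ then disappear from (14). The remaining loss $2\kappa\omega$ is removed by a factor $e^{-C_4\kappa\varrho}$, with $C_4$ independent of $\kappa$.

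2. Here $\Sigma=\varnothing$. Applying Lemma 5 on a slightly larger set, we may assume that $u$ is bounded on $X'$. Replace $\lambda$ by the constant $\inf_{X'}\lambda$ and omit the factor $e^{-4\delta u}$. Step 1 used only $\lambda\le4u/\delta-\delta^{-2}$, so it remains valid. The total loss is now $2\kappa\omega$.

3. Suppose that $h''\le h$ is a continuous metric near $\overline{X'}$. For small $\delta$, (15) gives $k'\ge e^{-2\kappa}h''$ on $X'$. Work on nested sets $X'\Subset X_{s+1}\Subset X_s\Subset X''$, and put $h_s=e^{-C_5\kappa_s}k'$. Since $\psi$ is bounded, a fixed large $C_5$ gives $e^{\kappa_s}h_s\le h$ on $X_s$. At the next stage take $h''=e^{\kappa_s}h_s$ and $\kappa_{s+1}\le\kappa_s/(C_5+2)$. Then $h_{s+1}\ge h_s$. ∎

## 6. The remaining implications

**(G) implies (L).** Near a given point, choose a quadratic function $q$ with $\theta-\kappa\omega\le dd^cq\le\theta$. Apply (G) on $\Omega$ with the weight $\varphi-q$.

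**(R) implies (G).** We use three known facts.

* **(a)** Let $V$ be a sublevel set of a smooth psh exhaustion of a Kähler manifold, and let $\Sigma$ be a proper analytic subset of a neighbourhood of $\overline V$. Then $V\setminus\Sigma$ has a complete Kähler metric. An equation $\bar\partial u=v$ between $L^2$ forms extends across $\Sigma$ [D1, Théorème 1.5 and Lemme 6.9].

* **(b)** Near a compact set, a quasi-psh function is the decreasing limit of smooth functions $\psi_j$ with $dd^c\psi_j\ge-C\omega$ [D1], [D2].

* **(c)** Let $k$ be a smooth metric on a bundle over a Kähler manifold that admits a complete Kähler metric. Let $\ell\ge0$ be bounded and continuous, with $B_k=[\Theta_k,\Lambda]+\ell>0$ on $(n,m)$-forms. Let $\Pi$ be the orthogonal projection onto $\ker\bar\partial$. For each $s>0$, a $\bar\partial$-closed $L^2$ form $v$ can be written as $v=\bar\partial u+\Pi(\sqrt\ell\,\tau)$ with
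$$(1+1/s)^{-1}\|u\|^2+\|\tau\|^2\le\int\langle B_k^{-1}v,v\rangle,$$
provided the right side is finite. This is [GMY, Lemma 9.10] with constant twisting functions, as restated in [IM, §2].

Condition (R) is preserved by $(h,\theta)\mapsto(he^{-\varphi},\theta+dd^c\varphi)$. By exhaustion and weak compactness, it suffices to prove (G) on a sublevel set $V\Subset Y$, for all $\varphi$ that are smooth near $\overline V$ and satisfy $\theta+dd^c\varphi>0$ there.

We use descending induction on $m$, the case $m=n+1$ being trivial. In the inductive step we absorb $\varphi$ into $h$, so that $\theta>0$ on $\overline V$. We take the data in (R) on a neighbourhood of $\overline V$, and write $\omega$ for the Kähler form.

Let $\mathcal Z$ be the space of $\bar\partial$-closed $(n,m)$-forms in $L^2(V,h)$. Let $\mathcal Z_+\subset\mathcal Z$ consist of those that lie in $L^2(V,he^{-a\psi})$ for some $a>0$.

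*Step 1: $\mathcal Z_+$ is dense in $\mathcal Z$.* Take $\psi_j\le0$ decreasing to $\psi$ as in (b), and put $\varphi_j=e^{\psi_j/L}+\psi_j/L$. For large $L$,
$$\theta+dd^c\varphi_j\ge\theta/2+L^{-2}e^{\psi_j/L}\,i\partial\psi_j\wedge\bar\partial\psi_j .$$
Fix a smooth function $\vartheta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.

Let $v\in\mathcal Z$. The inductive hypothesis gives $y_j$ with $\bar\partial y_j=\bar\partial\big(\vartheta(\psi_j/L)\big)\wedge v$ and
$$\int_V|y_j|_h^2e^{-\varphi_j}\le C\int_{\{\psi\le-L\}}|v|_h^2,$$
where $C$ is an absolute constant. The closed forms $v_j=\vartheta(\psi_j/L)v-y_j$ satisfy
$$\|v_j-v\|_h^2\le C\int_{\{\psi\le-L\}}|v|_h^2,\qquad\int_V|v_j|_h^2e^{-\psi_j/L}\le C\|v\|_h^2 .$$
By monotone convergence, a weak limit of the $v_j$ lies in $\mathcal Z_+$. It tends to $v$ as $L\to\infty$.

*Step 2: solving the equation.* The operator $B^{-1}$ is bounded on $V$, so by Step 1 we may assume $v\in\mathcal Z_+$.

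Let $\ell_s$ be the least nonnegative function with $\Theta_{h_s}\ge\theta-(\ell_s/m)\omega$. These functions are continuous off $\Sigma_s$, are uniformly bounded, and tend to $0$ almost everywhere. For large $s$, facts (a) and (c) give
$$v=\bar\partial u_s+e_s\ \text{ on }V,\qquad e_s=\Pi_s(\sqrt{\ell_s}\,\tau_s),$$
$$(1+1/s)^{-1}\|u_s\|^2_{h_s}+\|\tau_s\|^2_{h_s}\le\int_V\langle B^{-1}v,v\rangle_{h_s}\longrightarrow\int_V\langle B^{-1}v,v\rangle_h .$$
The limit follows by dominated convergence, since $h_s\le e^{-\varepsilon_s\psi}h$.

The endomorphisms $J_s=(h^{-1}h_s)^{1/2}$ are isometries from $L^2(h_s)$ to $L^2(h)$, and they tend to the identity almost everywhere. Pass to weak limits $J_su_s\rightharpoonup u$ and $J_se_s\rightharpoonup e$ in $L^2(h)$.

Since $h_s\ge h_0$, the sequences $u_s$ and $e_s$ are also bounded in $L^2(h_0)$. By Egorov's theorem their weak limits there are again $u$ and $e$. Hence $v=\bar\partial u+e$, the form $u$ satisfies the required estimate, and $e\in\mathcal Z$.

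For $y\in\mathcal Z_+$, dominated convergence gives $J_sy\to y$ in $L^2(h)$ and $\|\sqrt{\ell_s}\,y\|_{h_s}\to0$. Therefore
$$\langle e,y\rangle_h=\lim\langle e_s,y\rangle_{h_s}=\lim\langle\tau_s,\sqrt{\ell_s}\,y\rangle_{h_s}=0 .$$
By Step 1, $e=0$. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** For smooth metrics, Nakano lower bounds add under tensor products and are preserved by pull-backs. Hence $h_s\otimes h'_s$ verifies (R) with the function $\psi+\psi'$. Likewise $f^*h_s$ verifies (R) with $\psi\circ f$, which by hypothesis is not identically $-\infty$ on any component. Since (R) implies (G), this proves 1 and 2.

By (G) on small balls, the sheaves of $(n,\bullet)$-forms $v$ with $v,\bar\partial v\in L^2_{\rm loc}(h)$ form a fine resolution of $K_X\otimes\mathcal E(h)$. Given a global closed form, apply (G) with $\varphi$ a convex, sufficiently rapidly increasing function of a psh exhaustion. This proves 3. ∎

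## 7. Proof of Theorem C

The dual norm of $h$ is $|M^T\xi|$, so $h$ is Griffiths semipositive. On $\{az\ne0\}$ the columns of $M$ form an orthonormal holomorphic frame, so $h$ is flat there. Hörmander's estimate therefore holds on the pseudoconvex set $\Omega\setminus\{az=0\}$. The solution extends across $\{az=0\}$ by fact (a). Thus $h$ is $L^2$-semipositive.

Suppose that $C^2$ metrics $h_s$ on a ball about $0$ increase almost everywhere to $h$, and that $\Theta_{h_s}\ge-C\,dd^c|x|^2$, where $x=(w,a,z)$.

For each constant vector $\xi$, the functions $e^{C|x|^2}\xi^*h_s^{-1}\xi$ form a decreasing sequence of psh functions. Two psh functions that agree almost everywhere agree everywhere. Hence $h_s^{-1}$ decreases to $MM^*$ at *every* point.

Fix a small $a\ne0$ and restrict to the surface on which $a$ is constant and $z=0$. There
$$MM^*=\operatorname{diag}\big(|a|^2I+ww^*,\,0\big).$$
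We have $|v|^2_{h_s}=\sup_\xi(2\operatorname{Re}\xi^*v-\xi^*h_s^{-1}\xi)$. So on this surface $h_s$ increases to the form that equals
$$H=(|a|^2I+ww^*)^{-1}$$
on $\mathbb C^2\oplus0$, and equals $+\infty$ on all other vectors.

The restricted metrics $h_se^{-C|w|^2}$ are Nakano semipositive. Apply Hörmander's estimate for them to a closed form with values in $\mathbb C^2\oplus0$, and take a weak limit of the solutions. The limit satisfies the estimate for the limiting form. Its norm is therefore finite, which forces it to take values in $\mathbb C^2\oplus0$.

So the smooth metric $He^{-C|w|^2}$ satisfies the optimal $L^2$-estimates on every Stein open subset of the surface. By [DNWZ1, Theorem 1.1], it is Nakano semipositive.

However, $H=|a|^{-2}I-|a|^{-4}ww^*+O(|w|^4)$. At $w=0$, for $s=\partial_1\otimes e_2-\partial_2\otimes e_1$, formula (1) gives
$$\Theta_H(s)=-2|a|^{-4},\qquad|s|_H^2=2|a|^{-2}.$$
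Hence $C\ge|a|^{-2}$ for all small $a\ne0$, which is impossible. ∎
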